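# Virial coefficients of a quasiboson gas with compositeness and interaction acting together: exact deformation and entanglement bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parameters of the $(\tilde\mu,q)$-deformed Bose gas have been related to microscopic data through the second virial coefficient, for interaction or compositeness taken alone. We treat both factors jointly in a lattice gas of two-fermion quasibosons with an arbitrary Schmidt spectrum. The second virial coefficient is found exactly at every temperature. For repulsive or zero interaction, one explicit scattering length gives the leading low-temperature deformation of all virial coefficients. No real $\tilde\mu,q$, even temperature dependent, reproduce this deformation through the fourth coefficient. We also prove that the partition function is monotone in the entanglement of the constituents at all temperatures and densities, and find its sharp bounds in terms of the purity.

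## I. Introduction

Deformed Bose gas models describe a nonideal gas by replacing the integers in the ideal fugacity series with the values of a structure function. A $q$-deformation has been used to imitate interaction [1]. Composite bosons (quasibosons) with a flat Schmidt spectrum are realized exactly by oscillators with a quadratic structure function [2]. The $(\tilde\mu,q)$-model combines the two deformations [3] and has been applied to correlation functions [4].

Gavrilik and Mishchenko [5] linked this model to microscopic quantities by matching the second virial coefficient $V_2$. For interaction alone they expressed $q$ through scattering data, with leading terms $q=1-2^{9/2}a/\lambda$. For compositeness alone they obtained $\tilde\mu=1-\sum_n e^{-2\beta\varepsilon_n^{\rm int}}$. They left open the simultaneous treatment of both factors and the proper form of the structure function. They also stressed that the matched parameters depend on temperature.

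Let us recall the closest results on composite bosons. The normalization factor of an $N$-quasiboson state is controlled by entanglement [6,7], and its sharp bounds in terms of purity are due to Tichy, Bouvrie and Mølmer [8]. The partition function and scattering length have been studied by fermion-exchange methods [9], and the scattering length is known for dimers with zero-range forces [10]. For flat Schmidt spectra, the two-body problem below is of the two-magnon type [11]. For elementary hard spheres, the first-order correction to all cluster coefficients goes back to Huang, Yang and Luttinger [12].

In this work we carry out the joint treatment for mutually commuting quasiboson modes on a lattice. The main results are the exact formula (7)–(8), the structure function (11) for all $n$, and the nonperturbative bounds (17)–(19). The last of these extend the bounds of [8] from a normalization factor to the partition function of an interacting gas.

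## II. Relation of the deformation to compositeness and interaction present simultaneously

The deformed gas of [3,5] is defined by

$$
\ln\tilde Z=\frac{V}{\lambda^3}\sum_{n\ge1}\varphi(n)\frac{z^n}{n^{7/2}},\qquad
\varphi(n)=(1+\tilde\mu)[n]_q-\tilde\mu[n]_q^2, \tag{1}
$$

where $[n]_q=1+q+\dots+q^{n-1}$.

Consider quasibosons $A_\alpha^\dagger=\sum\Phi_\alpha^{\mu\nu}a_\mu^\dagger b_\nu^\dagger$. For $\alpha\ne\beta$, the commutator $[A_\alpha,A_\beta^\dagger]$ vanishes exactly when $\Phi_\beta\Phi_\alpha^\dagger=0$ and $\Phi_\alpha^\dagger\Phi_\beta=0$ (cf. [2]). Hence any family of independent modes with a common finite Schmidt spectrum $p=(p_1,\dots,p_m)$ has the form

$$
A_x^\dagger=\sum_{j=1}^m\sqrt{p_j}\,c_{xj}^\dagger,\qquad c_{xj}^\dagger=a_{xj}^\dagger b_{xj}^\dagger,\qquad \sum_jp_j=1. \tag{2}
$$

Some $p_j$ may vanish. The purity is $P=\sum_jp_j^2$. We work in the space generated from the vacuum by the $c^\dagger_{xj}$, which commute and square to zero, and put $N_x=\sum_jc_{xj}^\dagger c_{xj}$.

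Let $x$ run over a periodic cubic lattice with $V$ sites and unit spacing, and take

$$
H=-t\sum_{|x-y|=1}A_x^\dagger A_y+\sum_x\Big[\gamma N_x-\Delta A_x^\dagger A_x+\frac U2N_x(N_x-1)\Big]. \tag{3}
$$

Here $t>0$ is the hopping amplitude, $\Delta\ge0$ is a pairing strength, $U$ is the interaction, and $\gamma=6t+\Delta$. A single pair of momentum $k$ has the Hamiltonian

$$
h(k)=\varepsilon(k)Q+\gamma(1-Q),\qquad \varepsilon(k)=2t\sum_{i=1}^3(1-\cos k_i),
$$

where $Q$ projects onto the vector $(\sqrt{p_j})$. So there is one quasiboson band, with thermal wavelength $\lambda=\sqrt{4\pi t\beta}$, and there are $m-1$ internal excitations of energy $\gamma$.

Let $B_n$ be the infinite-volume limit of the coefficient of $z^n$ in $V^{-1}\ln{\rm Tr}\,z^Ne^{-\beta H}$. Write $\langle\cdot\rangle_k$ for the Brillouin-zone average and $\rho_s(x)=\langle e^{ikx-s\varepsilon(k)}\rangle_k$. Elementary ideal bosons with the same $h$ have

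$$
B_n^{(0)}=\frac1n\big[\rho_{n\beta}(0)+(m-1)e^{-n\beta\gamma}\big]=\frac{1+O(\lambda^{-2})}{n^{5/2}\lambda^3},
$$

and $B_1=B_1^{(0)}$. We define the exact structure function by

$$
\varphi_T(n)=n^{7/2}B_n/B_1. \tag{4}
$$

With $B_1$ in place of $\lambda^{-3}$, it turns (1) into the true fugacity series. In particular, $V_2=-2^{-7/2}\varphi_T(2)$. Matching $V_2,\dots,V_n$ is equivalent to matching $\varphi_T(2),\dots,\varphi_T(n)$.

**a. Exact account of both factors in the second virial coefficient.** Here $U$ is any real number. The two-pair Hamiltonian is that of two elementary bosons with on-site interaction $U$, compressed to the states in which they do not share the same $(x,j)$.

Fix the total momentum $K$. The states with both bosons on one site form the space ${\rm Sym}^2\mathbb C^m$. The forbidden states $|jj\rangle$ span a subspace of it, with projector $\Pi_F$. The on-site block of the free resolvent $(H^0-E)^{-1}$ is $G=g_0\Pi_0+g_1\Pi_1+g_2\Pi_2$, where

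$$
g_0=\Big\langle\frac1{\varepsilon(k)+\varepsilon(K-k)-E}\Big\rangle_k,\quad
g_1=\Big\langle\frac1{\varepsilon(k)+\gamma-E}\Big\rangle_k,\quad
g_2=\frac1{2\gamma-E}. \tag{5}
$$

The projector $\Pi_i$ selects the states with $i$ internally excited pairs. The three ranks are $1$, $m-1$ and $m(m-1)/2$.

Add the penalty $\xi\Pi_F$ and let $\xi\to\infty$. In finite volume, with sums replacing the averages, this gives

$$
\mathcal D\equiv\frac{\det(H-E)}{\det(H^0-E)}
=\lim_{\xi\to\infty}\xi^{-m}\det\big[1+(U+\xi\Pi_F)G\big]
=\det(1+UG)\,\det\big(\langle jj|\tilde G|ll\rangle\big).
$$

Here $\tilde G=G(1+UG)^{-1}$ has eigenvalues $\tilde g_i=g_i/(1+Ug_i)$. Introduce

$$
\kappa(E)=2\,\frac{(2\gamma-E)g_1-1}{1+Ug_1},\qquad
P_*(E)=\frac{\sum_jp_j^2/(1+\kappa p_j)}{\sum_jp_j/(1+\kappa p_j)}. \tag{6}
$$

We call $P_*$ the dressed purity. Note that $2\tilde g_1=(2+\kappa)\tilde g_2$. The needed matrix elements are

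$$
\langle jj|\Pi_0|ll\rangle=p_jp_l,\qquad \langle jj|\Pi_1|ll\rangle=2(p_j\delta_{jl}-p_jp_l).
$$

Together with $\Pi_2=1-\Pi_0-\Pi_1$, they yield

$$
\langle jj|\tilde G|ll\rangle=\tilde g_2(1+\kappa p_j)\delta_{jl}+\big[\tilde g_0-(1+\kappa)\tilde g_2\big]p_jp_l .
$$

This is a diagonal matrix plus a matrix of rank one. From (6) we have

$$
\sum_j\frac{p_j}{1+\kappa p_j}=\frac1{1+\kappa P_*},\qquad \sum_j\frac{p_j^2}{1+\kappa p_j}=\frac{P_*}{1+\kappa P_*}.
$$

Its determinant is therefore

$$
\tilde g_2^{\,m}\,\frac{1-P_*+P_*\tilde g_0/\tilde g_2}{1+\kappa P_*}\prod_j(1+\kappa p_j).
$$

Since $1/\tilde g_2=2\gamma+U-E$, we obtain

$$
\begin{aligned}
\mathcal D(K,E)&=\mathcal D_0(E)\Big\{1-P_*+\big[U+(2\gamma-E)P_*\big]g_0(K,E)\Big\},\\
\mathcal D_0(E)&=\frac{(1+Ug_1)^{m-1}(1+Ug_2)^{m(m-1)/2}}{(2\gamma+U-E)^m\,(1+\kappa P_*)}\prod_j(1+\kappa p_j).
\end{aligned} \tag{7}
$$

The argument principle now gives ${\rm Tr}\,e^{-\beta H}-{\rm Tr}\,e^{-\beta H^0}$ at fixed $K$. Take a large counterclockwise circle enclosing both spectra. On it the momentum sums converge uniformly as $V\to\infty$, so

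$$
B_2=B_2^{(0)}+\Big\langle\oint\frac{dE}{2\pi i}\,e^{-\beta E}\,\partial_E\ln\mathcal D(K,E)\Big\rangle_K . \tag{8}
$$

This formula of Beth–Uhlenbeck type [13] is our first main result. It holds for every temperature, Schmidt spectrum and $U$, and it includes any bound states. The exact joint condition on the deformation parameters is

$$
(1+q)(1-\tilde\mu q)=2^{7/2}B_2/B_1 .
$$

As a check, take the single-site case $t=U=0$, $m=2$. The free levels are $0,\Delta,2\Delta$, and the only allowed level is $\Delta$. Formula (7) gives $\mathcal D=-1/[E(2\Delta-E)]$ for all $p$, as required.

**b. Higher virial coefficients at low temperature.** For the rest of this section let $U\ge0$. The scattering amplitude of two unexcited quasibosons is

$$
\mathcal T(K,E)=\frac{\partial\ln\mathcal D}{\partial g_0}=\frac{1}{U_*^{-1}+g_0},\qquad
U_*=\frac{U+(2\gamma-E)P_*}{1-P_*}. \tag{9}
$$

The scattering length is defined by $\mathcal T(0,0)=8\pi ta$. We have $g_0(0,0)=W/12t$, where $W=\langle(1-\frac13\sum_i\cos k_i)^{-1}\rangle_k\approx1.5164$ is Watson's integral. Thus

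$$
a=\frac3{2\pi}\,\frac{U+2\gamma P_*}{12t(1-P_*)+W(U+2\gamma P_*)},\qquad P_*=P_*(0). \tag{10}
$$

Jensen's inequality gives $1/2\gamma<g_1(0)<1/\gamma$, so $0<\kappa(0)<2$. Applying it again, to $\sum_jp_j/(1+\kappa p_j)$, gives $P_*\le P$, with equality only when all nonzero $p_j$ coincide. Since $p_j\le\sqrt P$, we also have $P_*\ge P/(1+2\sqrt P)$. In particular, $a>0$ even at $U=0$.

We prove in Appendix A that, for every fixed $n$ and $T\to0$,

$$
\varphi_T(n)=n-w_n\frac a\lambda+O(\lambda^{-2}),\qquad
w_n=2n^{7/2}\sum_{r=1}^{n-1}\frac1{[r(n-r)]^{3/2}} . \tag{11}
$$

This is the second main result. The numbers $w_n$ are those of the elementary gas [12]. At this order, compositeness and interaction enter every virial coefficient only through (10).

At $n=2$ and $\tilde\mu=0$, eq. (11) has the same leading form as the relation for $q$ in [5]. For compositeness alone ($U=0$, $q=1$) it gives

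$$
\tilde\mu=2^{7/2}a/\lambda+O(\lambda^{-2})>0. \tag{12}
$$

The internal-energy expression of [5], by contrast, is exponentially small for this spectrum. That calculation assigns additive energies to two-quasiboson states, which removes Pauli scattering. For the Hamiltonian (3), Pauli scattering is the dominant effect of compositeness.

*Remark.* The two factors do not simply add. For a flat spectrum, $P_*=P$. Measure scattering lengths in units of the hard-core value $3/2\pi W$. Let $\alpha$ be the joint value, $\alpha_P$ the value at $U=0$, and $\alpha_U$ the value for elementary bosons. By (9), $U_*(0)=U+U_P+UU_P/2\gamma$ with $U_P=2\gamma P/(1-P)$. Substitution in (10) gives the composition law

$$
\alpha=\frac{\alpha_P+\alpha_U-(2-\theta)\alpha_P\alpha_U}{1-(1-\theta)\alpha_P\alpha_U},\qquad \theta=\frac{6t}{\gamma W}. \tag{13}
$$

This confirms, for the present model, the additivity at linear order suggested in [5], and supplies the full correction to it.

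**c. Form of the structure function and its temperature dependence.** Put $\delta_n=n-\varphi(n)$. The function in (1) equals $[n]_q(1-\tilde\mu q[n-1]_q)$. Eliminating $\tilde\mu$ gives the identities

$$
\delta_3=(1-q)^2(1+q)+[3]_q\,\delta_2,\qquad
\delta_4=(q^2+q+2)\,\delta_3-(1+q)[3]_q\,\delta_2. \tag{14}
$$

The true values are $\delta_n=w_na/\lambda+O(\lambda^{-2})$, with

$$
w_2=16\sqrt2,\qquad w_3=27\sqrt6,\qquad w_4=32+\frac{512}{3\sqrt3}.
$$

Suppose first that $q=1+\eta\ge0$. For $\delta_2>0$, the first identity gives

$$
\delta_3-3\delta_2\ge\eta^2-3|\eta|\delta_2\ge-\tfrac94\delta_2^2 .
$$

At low temperature this contradicts $w_3<3w_2$.

Suppose next that $q<0$. As $\delta_2,\delta_3\to0$, the first identity forces $q\to-1$. The second then requires $w_4=2w_3$, whereas $w_4\approx130.5$ and $2w_3\approx132.3$.

Thus, *at all sufficiently low temperatures, no $\tilde\mu$ and $q\ge0$ reproduce both $V_2$ and $V_3$, and no real $\tilde\mu,q$ reproduce $V_2,V_3,V_4$.* This holds however the parameters depend on $T$. The function (11) must be used instead.

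By (11), no temperature-independent $\varphi$ in (1) is possible either. The explicit temperature dependence can, however, be removed from the deformed derivative to this order. Let $(-\partial_\beta)^{1/2}$, taken at fixed $z$, multiply $e^{-\beta E}$ by $\sqrt E$. Then $(-\partial_\beta)^{1/2}\beta^{-3/2}=2\pi^{-1/2}\beta^{-2}$. Writing $w(n)=w_n$, the operator

$$
z\tilde{\mathcal D}_z=z\partial_z-\frac a{4\sqrt t}\,w(z\partial_z)\,(-\partial_\beta)^{1/2} \tag{15}
$$

applied to the ideal $\ln Z$ therefore reproduces both terms of (11) for every $n$. It belongs to the extended class of derivatives proposed in [5], and its coefficients do not depend on $T$.

## III. Dependence of the equation of state on entanglement at arbitrary temperature and density

We now drop all expansions in $z$ or $\lambda^{-1}$. On any finite set of sites, consider

$$
H=-\sum_{x,y}t_{xy}A_x^\dagger A_y+F(\{N_x\}),\qquad t_{xy}=t_{yx}\ge0. \tag{16}
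$$

Here $F$ is an arbitrary real function. This covers (3), as well as external potentials and density interactions of any sign and range. Let $Z_N(p)$ be the canonical partition function at fixed $m$. It is continuous and symmetric in $p$.

**a. Reduction to three Schmidt modes.** Expand $e^{-\beta H}$ in the convergent Dyson series in $t_{xy}$. Fix the initial occupation numbers and the sequence of hops. The exponentials of $F$ then become positive numbers independent of $p$. The remaining trace factorizes into single-site traces of words in $A,A^\dagger$, each taken at a fixed occupation number.

Choose three modes, labelled $1,2,3$, and split $A=A'+A''$, where $A'$ contains these three. The two parts act on different tensor factors. Each single-site trace is thus a sum of products of a trace of a word in $A',A'^\dagger$ and a trace of a word in $A'',A''^\dagger$. The latter is nonnegative and independent of $p_1,p_2,p_3$.

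Let $e_1,e_2,e_3$ be the elementary symmetric polynomials of $p_1,p_2,p_3$. We claim that *every three-mode trace is a polynomial in $e_1,e_2,\sqrt{e_3}$ with nonnegative coefficients.*

The levels with $0,1,2,3$ pairs have dimensions $1,3,3,1$. Label the states of level 2 by the empty mode. Then $A'^\dagger$ acts between successive levels as $u$, $M$ and $u^{\mathsf T}$, where

$$
u=\begin{pmatrix}\sqrt{p_1}\\ \sqrt{p_2}\\ \sqrt{p_3}\end{pmatrix},\qquad
M=\begin{pmatrix}0&\sqrt{p_3}&\sqrt{p_2}\\ \sqrt{p_3}&0&\sqrt{p_1}\\ \sqrt{p_2}&\sqrt{p_1}&0\end{pmatrix}.
$$

The operator $A'$ acts by the transposes.

A word with nonzero trace describes a closed walk on the four levels. If the walk visits level 0 or 3, cut it at every such visit. The trace is then a product of numbers $u^{\mathsf T}M^ku$. Otherwise the trace is ${\rm tr}\,M^k$. Direct calculation gives

$$
u^{\mathsf T}u=e_1,\qquad u^{\mathsf T}Mu=6\sqrt{e_3},\qquad u^{\mathsf T}M^2u=4e_2,
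$$

$$
{\rm tr}\,M^0=3,\qquad {\rm tr}\,M=0,\qquad {\rm tr}\,M^2=2e_1 .
$$

The Cayley–Hamilton identity is $M^3=e_1M+2\sqrt{e_3}$. Its coefficients are nonnegative, so the claim follows by induction on $k$.

Consequently, *$Z_N$ is nondecreasing in $e_2$ and $e_3$ of any three Schmidt coefficients when their sum and all other coefficients are fixed.*

**b. Monotonicity and sharp bounds.** Moving $p_1,p_2$ towards each other at fixed sum increases $p_1p_2$, and hence does not decrease $e_2$ or $e_3$. For $m=2$, the same cutting argument gives traces that are constants or products of $p_1+p_2$ and $2\sqrt{p_1p_2}$, with the same conclusion.

If $p'$ majorizes $p$, written $p\prec p'$, then $p$ is reached from $p'$ by finitely many such moves and permutations [14]. Therefore

$$
p\prec p'\quad\Longrightarrow\quad Z_N(p)\ge Z_N(p'). \tag{17}
$$

By Nielsen's theorem [15], $p\prec p'$ means that the pair state $p$ can be converted into $p'$ by local operations and classical communication. So $Z_N$ is monotone in the entanglement of the constituents.

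Now fix the purity $P<1$. For $m=2$ this determines the spectrum, so let $m\ge3$. We use the variation of triples employed in [8] for the normalization factor. Changing $e_3$ at fixed $e_1,e_2$ preserves $P$, and changes $\sum_jp_j^3$ by three times the change of $e_3$. The triple $x\ge y\ge z$ consists of the roots of $X^3-e_1X^2+e_2X=e_3$. Hence $e_3$ can be increased unless $y=z$, and decreased unless $x=y$ or $z=0$.

The spectra of purity $P$ form a compact set. Among the maximizers of $Z_N$ on it, choose one with the largest $\sum p_j^3$. Every triple must then have $y=z$. The spectrum is thus the peaked one,

$$
p_1^+=\frac{1+\sqrt{(m-1)(mP-1)}}m,\qquad p_2^+=\dots=p_m^+ .
$$

Among the minimizers, choose one with the smallest $\sum p_j^3$. Its nonzero entries must all be equal, except possibly the smallest. If there are $\ell$ of them, then $1/\ell\le P<1/(\ell-1)$, so $\ell=\lceil1/P\rceil$. This spectrum is

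$$
p_1^-=\dots=p_{\ell-1}^-=\frac1\ell\Big(1+\sqrt{\frac{\ell P-1}{\ell-1}}\Big),\qquad p_\ell^-=1-(\ell-1)p_1^-,
$$

with all other entries zero. We arrive at the third main result:

$$
Z_N(p^-)\le Z_N(p)\le Z_N(p^+). \tag{18}
$$

It holds for all $N$, all $\beta$ and all Hamiltonians (16). Both $p^\pm$ have purity $P$, so neither bound can be improved at given $P$ and $m$.

Summing with $z^N$ gives the same inequalities for the pressure at every fugacity. They survive any thermodynamic limit that exists, including in a condensed phase. Since $Z_1$ is independent of $p$, they also give $V_2(p^+)\le V_2(p)\le V_2(p^-)$ at every temperature.

Finally, $p^-$ is majorized by the flat spectrum of rank $\ell_0=\lfloor1/P\rfloor$. For that spectrum, the subspace generated from the vacuum by the $A_x^\dagger$ is invariant under $H$. On it, $A_x^\dagger A_x=(1+1/\ell_0)N_x-N_x^2/\ell_0$, which is the oscillator of [2]. Restricting the trace to this subspace gives

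$$
Z_N(p)\ge Z_N^{\rm osc}\big|_{\tilde\mu=1/\lfloor1/P\rfloor}. \tag{19}
$$

The right side is the partition function of (16) with $\tilde\mu$-deformed oscillators in place of the $A_x$. So these oscillators bound the pressure from below even for spectra that they cannot realize.

## IV. Concluding remarks

For the gas (3), the joint effect of compositeness and interaction on $V_2$ is given exactly by (7)–(8). Its leading low-temperature effect on every $V_n$ is given by (10)–(11).

These results separate two uses of the symbol $\tilde\mu$. In the oscillator algebra it is the purity of a flat spectrum. It is then independent of temperature, and it enters the bound (19). In the fugacity series it is the quantity (12), which necessarily vanishes as $\sqrt T$.

The treatment concerns independent quasiboson modes with unbroken pairs, and (11) is proved for $U\ge0$ at fixed $n$. Overlapping pair wave functions in the continuum are not covered. Whether (17) extends to them remains open.

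## Appendix A: Low-temperature behavior of the cluster coefficients

We prove (11), taking $\beta\ge1$. Constants $C$ may depend on $n$ and on the parameters of (3), but not on $\beta$. We use the semigroup property of $\rho_s$ and the bounds $0\le\rho_s(x)\le\rho_s(0)\le C(1+s)^{-3/2}$.

**a. Path expansion.** We follow the loop and Ursell-operator methods [16,17]. Write $h=\gamma-\mathcal K$, where

$$
\mathcal K_{xj,yl}=\sqrt{p_jp_l}\,\big(t\,\mathbf 1_{|x-y|=1}+\Delta\delta_{xy}\big)\ge0 .
$$

Expanding in $\mathcal K$ represents $e^{-\beta h}$ as an integral over jump paths, or lines, with nonnegative weights.

For two lines $e=\{i,i'\}$, let $L_e$ be the time they spend on a common site. Their joint weight acquires a factor $1+f_e$. This factor is zero if they ever share the same $(x,j)$, and is $e^{-UL_e}$ otherwise. Thus $|f_e|\le1$, and $f_e=0$ unless the lines meet on a site.

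Symmetrizing, expanding $\prod(1+f_e)$ and taking the logarithm gives the finite sum

$$
B_n=\frac1{n!}\sum_{\pi,\Gamma}I(\pi,\Gamma).
$$

Here $\pi$ is a permutation that closes the $n$ lines into cycles. The graph $\Gamma$ has the lines as vertices and must link all the cycles. The term $I$ is the path integral of $\prod_{e\in\Gamma}f_e$ per site.

A contributing configuration with $J$ jumps has diameter at most $J$, and the weight of such configurations decreases factorially in $J$. Hence the infinite-volume limit exists term by term. The terms without edges sum to $B_n^{(0)}$.

**b. One edge.** The other $n-2$ lines form two free chains that follow the two lines of the edge. For given chain lengths there are $(n-2)!$ arrangements, each with a direct and an exchange closure. These terms therefore sum to

$$
\sum_{r=1}^{n-1}\lim_{V\to\infty}V^{-1}{\rm Tr}\big[(e^{-\beta H}-e^{-\beta H^0})Y_r\big]. \tag{A1}
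$$

The trace is over two-boson states, and $e^{-\beta H}$ is extended by zero on the forbidden ones. The operator $Y_r$ is the symmetrization of $e^{-(r-1)\beta h}\otimes e^{-(n-r-1)\beta h}$. It commutes with $H^0$ and has norm at most one.

At fixed $K$, the resolvents satisfy $R-R_0=-R_0\,\mathsf T\,R_0$, with the on-site matrix

$$
\mathsf T=U(1+UG)^{-1}+(1+UG)^{-1}\Pi_F(\Pi_F\tilde G\Pi_F)^{-1}\Pi_F(1+UG)^{-1}.
$$

The middle inverse is taken on the range of $\Pi_F$. The $r$th term of (A1) becomes

$$
\Big\langle\oint\frac{dE}{2\pi i}\,e^{-\beta E}\sum_{i=0}^2{\rm tr}(\mathsf T\Pi_i)\,S_i\Big\rangle_K, \tag{A2}
$$

where $\sum_iS_i\Pi_i$ is the on-site block of $R_0^2Y_r$. Differentiating the determinant gives ${\rm tr}(\mathsf T\Pi_0)=\partial\ln\mathcal D/\partial g_0=\mathcal T$. Also,

$$
S_0=\Big\langle\frac{e^{-(r-1)\beta\varepsilon(k)-(n-r-1)\beta\varepsilon(K-k)}}{[\varepsilon(k)+\varepsilon(K-k)-E]^2}\Big\rangle_k .
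$$

For $K\in[-\pi,\pi]^3$ we have

$$
\varepsilon(k)+\varepsilon(K-k)=E_K+4t\sum_i\cos\tfrac{K_i}2\Big[1-\cos\big(k_i-\tfrac{K_i}2\big)\Big], \tag{A3}
$$

with $E_K=4t\sum_i(1-\cos\frac{K_i}2)\ge|K|^2/C$. Since $U\ge0$, both spectra lie above $E_K^-=\min(E_K,\gamma)$.

Deform the contour to $E=E_K^-+\zeta/\beta$, with $\zeta$ on the two rays leaving $-1$ at angles $\pm\pi/4$. Its distance from the spectra is at least $|\zeta|/C\beta$. The difference $R-R_0$ has bounded rank. So, for any small fixed $\epsilon>0$, the region where $|K|>\epsilon$ or $|\zeta|>\epsilon\beta$ contributes an exponentially small amount.

In the remaining region, $S_1$ and $S_2$ are bounded and $g_1,g_2$ are analytic. By (A3), the denominator in $g_0$ and $S_0$ has modulus at least $(|k-K/2|^2+|\zeta|/\beta)/C$. Integration in three dimensions gives

$$
|S_0|\le C|\zeta/\beta|^{-1/2},\qquad
|g_0(K,E)-g_0(0,0)|\le C\big(|K|^2+|\zeta/\beta|^{1/2}\big).
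$$

The matrix $G(0,0)$ is positive definite, so $\mathsf T$ is a regular function of the $g_i$ near that point. Hence $\mathsf T$ is bounded, and $\mathcal T(K,E)-\mathcal T(0,0)$ obeys the second estimate as well.

In (A2) we may therefore drop $i=1,2$ and replace $\mathcal T$ by $8\pi ta$. The error is at most

$$
C\int d^3K\,e^{-\beta E_K}\int\frac{|d\zeta|}\beta\,e^{-{\rm Re}\,\zeta}\big(1+|K|^2|\zeta/\beta|^{-1/2}\big)=O(\beta^{-5/2}).
$$

Restoring the exponentially small region and evaluating the double pole leaves

$$
-8\pi ta\,\beta\,\rho_{r\beta}(0)\,\rho_{(n-r)\beta}(0)=-\frac{2a}{\lambda^4\,[r(n-r)]^{3/2}}+O(\lambda^{-6}). \tag{A4}
$$

**c. Two or more edges.** Let $\pi$ have $\nu$ cycles. Choose a subgraph $\Gamma'\subset\Gamma$ that still links them. If $\nu\ge3$, take a tree on the cycles. If $\nu\le2$, take exactly two edges. Then $|I|$ is at most the weight of the paths in which the two lines of every edge of $\Gamma'$ meet.

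Fix the initial states and the ordered list of all $J$ jumps. These data determine which lines meet. The $J+1$ waiting times are uniformly distributed on the simplex of sum $\beta$. A product of $b=|\Gamma'|$ of them, with repetitions allowed, has mean at least $\beta^bJ!/(J+b)!$. So, when all the required meetings occur and $J\le J_0\beta$, the mean of $\prod_{e\in\Gamma'}L_e$ is bounded below by a positive constant.

The paths with $J>J_0\beta$ have total weight at most

$$
C\sum_{J>J_0\beta}(2J+1)^{3n}\frac{(C\beta)^J}{J!},
$$

which is $O(e^{-\beta})$ for a large constant $J_0$. It is thus enough to bound the path integral of $\prod_{e\in\Gamma'}L_e$.

Summing the Schmidt labels around a cycle gives $1$ if the cycle has a jump and $m$ otherwise. Up to a constant, we may therefore use ordinary random walks with kernel $\rho_s$.

For a tree, integrate out the leaves one at a time. Each edge gives $\beta$, and each cycle gives at most $C\beta^{-3/2}$. The total is $C\beta^{-1-\nu/2}\le C\beta^{-5/2}$.

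For two distinct edges, let the meetings occur at times $s<s'$ and at sites $0$ and $y$. Put $d=s'-s$. The meetings cut the cycles into four arcs. Two arcs enter and two leave each meeting. By connectedness there are only two cases.

1. One arc closes at each meeting, and the other two join the meetings. Each closed arc has length at least $\beta$, and so do the two joining arcs together. Summation over $y$ gives at most $C\beta^{-9/2}$.

2. Two forward arcs run from $0$ to $y$, with lengths in $d+\beta\mathbb Z_{\ge0}$. Two backward arcs have lengths in $\beta-d+\beta\mathbb Z_{\ge0}$.
   - If $d\ge\beta/2$, bound each forward arc by $C\beta^{-3/2}$ and convolve the backward ones. This gives $C\beta^{-3}(1+\beta-d)^{-3/2}$.
   - If $d<\beta/2$, bound the backward arcs and convolve the forward ones. The forward arcs cannot both have length $d$, since the two edges would then coincide. Their total length is thus at least $\beta$, which gives $C\beta^{-9/2}$.

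Every case is bounded by $C\beta^{-3}(1+\beta-d)^{-3/2}$. Integration over $s,s'$ yields

$$
C\beta^{-3}\int_0^\beta\frac{v\,dv}{(1+v)^{3/2}}=O(\beta^{-5/2}).
$$

Adding $B_n^{(0)}$ and the terms (A4), we find

$$
\lambda^3B_n=n^{-5/2}-\frac{2a}\lambda\sum_{r=1}^{n-1}[r(n-r)]^{-3/2}+O(\lambda^{-2}).
$$

Together with (4), this proves (11).

## References

[1] A. M. Scarfone and P. Narayana Swamy, arXiv:0807.2510.

[2] A. M. Gavrilik, I. I. Kachurik and Yu. A. Mishchenko, J. Phys. A **44**, 475303 (2011); arXiv:1107.5704.

[3] A. M. Gavrilik and Yu. A. Mishchenko, Ukr. J. Phys. **58**, 1171 (2013).

[4] A. M. Gavrilik and Yu. A. Mishchenko, arXiv:1411.5955.

[5] A. M. Gavrilik and Yu. A. Mishchenko, arXiv:1409.3423.

[6] C. K. Law, Phys. Rev. A **71**, 034306 (2005).

[7] C. Chudzicki, O. Oke and W. K. Wootters, Phys. Rev. Lett. **104**, 070402 (2010).

[8] M. C. Tichy, P. A. Bouvrie and K. Mølmer, arXiv:1208.5985; arXiv:1310.8488.

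[9] S.-Y. Shiau, M. Combescot and Y.-C. Chang, arXiv:1312.2055; arXiv:1610.03212.

[10] D. S. Petrov, C. Salomon and G. V. Shlyapnikov, Phys. Rev. Lett. **93**, 090404 (2004).

[11] F. J. Dyson, Phys. Rev. **102**, 1217 (1956); M. Wortis, Phys. Rev. **132**, 85 (1963).

[12] K. Huang, C. N. Yang and J. M. Luttinger, Phys. Rev. **105**, 776 (1957).

[13] E. Beth and G. E. Uhlenbeck, Physica **4**, 915 (1937).

[14] A. W. Marshall and I. Olkin, *Inequalities: Theory of Majorization and Its Applications* (Academic Press, 1979), Ch. 2.

[15] M. A. Nielsen, Phys. Rev. Lett. **83**, 436 (1999).

[16] J. Ginibre, J. Math. Phys. **6**, 238 (1965).

[17] P. Grüter and F. Laloë, arXiv:cond-mat/9402085.
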